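\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}

\title{A sharp saddle-point criterion for weighted partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p_f(n)$ be the coefficients of $\prod_{m\ge1}(1-q^m)^{-f(m)}$, where $f$ is an arbitrary non-negative weight of subexponential growth. We show that the saddle-point formula for $p_f(n)$ forces two conditions: the support of $f$ has greatest common divisor $1$, and the skewness of the associated distribution tends to $0$. Conversely, these conditions imply the formula when the second holds with a doubly logarithmic rate, and this rate is optimal up to a constant. In particular, if $f$ has polynomial growth and $\sum_{m\le x}f(m)$ grows faster than $(\log x)^2$, then the formula holds if and only if the greatest common divisor is $1$, and $(\log x)^2$ is the exact threshold. This removes all hypotheses on the Dirichlet series from the saddle-point theorem of Onggarbay and Yeliussizov. We also extend their explicit formula by a convergent series and determine when the series may be dropped. As applications, we remove the Riemann hypothesis from their examples and obtain the asymptotics for ordered factorizations.
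\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ of Hardy and Ramanujan \cite{HR} is the model for many results on the coefficients of
\begin{equation}\label{eq:P}
P(\tau):=\prod_{m\ge1}(1-e^{-m\tau})^{-f(m)}=\sum_{n\ge0}p_f(n)e^{-n\tau},\qquad \Re(\tau)>0.
\end{equation}
One line of work, represented by Roth and Szekeres \cite{RS} and Richmond \cite{Ri75,Ri76}, starts from growth and regularity assumptions on the parts. Another, begun by Meinardus \cite{Me}, starts from a meromorphic continuation of $D(s):=\sum_m f(m)m^{-s}$. The hypotheses of Meinardus were relaxed by Granovsky, Stark and Erlihson \cite{GSE}, Debruyne and Tenenbaum \cite{DT}, and Bridges, Brindle, Bringmann and Franke \cite{BBBF}. Most recently, Onggarbay and Yeliussizov \cite{OY} admitted real weights together with multiple and complex poles.

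The common core of these results is the \emph{saddle-point formula}
\begin{equation}\label{eq:SP}
p_f(n)\sim\frac{e^{n\rho_n}P(\rho_n)}{\sqrt{2\pi\Psi''(\rho_n)}},\qquad n\to\infty,
\end{equation}
where $\Psi:=\log P$ and $\rho_n>0$ solves $\Psi'(\rho_n)+n=0$. We ask for which weights it is true.

\subsection{Synopsis of main results}
Theorem~\ref{thm:main} applies to every $f\ge0$ for which \eqref{eq:P} converges. It gives a necessary condition and a sufficient condition for \eqref{eq:SP}, which differ only by a doubly logarithmic rate, and it shows that this difference is unavoidable. Corollary~\ref{cor:growth} turns it into an equivalence for large classes of weights described by their partial sums alone. Theorem~\ref{thm:explicit} gives the corresponding explicit formula. These results contain Theorems~2.1 and~1.1 of \cite{OY}.

\subsection{Weights and main conditions}
By a \emph{weight} we mean a function $f\colon\mathbb N\to[0,\infty)$, not identically zero, with $\sum_m f(m)e^{-m\rho}<\infty$ for all $\rho>0$. Put
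\[
\Lambda:=\{m:f(m)>0\},\qquad F(x):=\sum_{m\le x}f(m),\qquad \kappa_\ell(\rho):=(-1)^\ell\Psi^{(\ell)}(\rho).
\]
For $\ell\ge1$ the $\kappa_\ell$ are positive, and they are the cumulants of the probability distribution
\[
w_\rho(n):=p_f(n)e^{-n\rho}/P(\rho),\qquad n\ge0.
\]
We use the following functions of $\rho$, the last of which is defined as soon as $F(1/\rho)>0$:
\[
B:=\sqrt{\kappa_2},\qquad L:=\frac{\kappa_3}{\kappa_2},\qquad N:=\frac{B^2}{L^2}=\frac{\kappa_2^3}{\kappa_3^2},\qquad Y:=\frac{\sqrt{F(1/\rho)}}{\rho},\qquad R:=\frac LY.
\]
Thus $B$ is the standard deviation of $w_\rho$ and $N^{-1/2}$ is its skewness. Informally, $L$ is the size of the jumps that carry the variance, and $Y$ is the standard deviation produced by the parts $m\le1/\rho$. Our conditions are:
\begin{enumerate}
\item[(B1)] (Support) $\gcd\Lambda=1$.
\item[(B2)] (Skewness) $N(\rho)\to\infty$ as $\rho\to0^+$.
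\item[(B3)] (Rate) $N(\rho)\ge2000\log\log(3+R(\rho))$ for all small $\rho$.
\end{enumerate}
For comparison, \eqref{eq:SP} is proved in \cite[Theorem~2.1]{OY} under the following conditions.
\begin{enumerate}
\item[(A1)] $D$ continues meromorphically to $\Re(s)\ge-\varepsilon$, where $0<\varepsilon<1$. It has finitely many real poles there, the largest being $\alpha>0$, of order $k$. The real parts of the non-real poles have supremum less than $\alpha$.
\item[(A2)] For some $\sigma_0\in(0,\alpha)$, all poles other than $\alpha$ lie in $\Re(s)<\sigma_0$. For some $a<\pi/2$, the bound $D(s)\ll e^{a|\Im(s)|}$ holds on the lines $\Re(s)=-\varepsilon$ and $\Re(s)=\sigma_0$, and, for each $c>\alpha$, on the segments $[-\varepsilon,c]\pm it_j$ with a fixed sequence $t_j\to\infty$.
\item[(A3)] $\inf_{p\text{ prime}}\sum_{p\nmid m}f(m)>\alpha/2$.
\end{enumerate}

\subsection{The criterion}
Our main result is the following.

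\begin{theorem}\label{thm:main}
Let $f$ be a weight.
\begin{enumerate}
\item[(i)] If \eqref{eq:SP} holds, then (B1) and (B2) hold.
\item[(ii)] If (B1)--(B3) hold, then \eqref{eq:SP} holds. In particular, if $R(\rho)=O(1)$ as $\rho\to0^+$, then \eqref{eq:SP} is equivalent to (B1) and (B2).
\item[(iii)] The constant in (B3) cannot be taken arbitrarily small: there is a weight satisfying (B1), (B2) and $N\gg\log\log(3+R)$ for which \eqref{eq:SP} fails.
\end{enumerate}
\end{theorem}

Rough information on $F$ is usually enough to verify (B2) and (B3).

\begin{corollary}\label{cor:growth}
Assume that one of the following holds as $x\to\infty$, for some $A>0$:
\begin{enumerate}
\item[(a)] $F(2x)\le AF(x)$ and $F(x)\to\infty$;
\item[(b)] $F(x)\le x^A$ and $F(x)/(\log x)^2\to\infty$;
\item[(c)] $F(x)\le\exp(Ax^\beta)$ and $F(x)/x^{2\beta/(1-\beta)}\to\infty$, where $0<\beta<1$.
\end{enumerate}
Then \eqref{eq:SP} holds if and only if $\gcd\Lambda=1$.
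\end{corollary}

\begin{remark}\label{rem:delange}
Under (A1), the Tauberian theorem of Delange \cite{De} gives
\[
F(x)\sim\frac{d}{\alpha(k-1)!}\,x^\alpha(\log x)^{k-1},\qquad d:=\lim_{s\to\alpha}(s-\alpha)^kD(s)>0;
\]
see also the proof of \cite[Lemma~4.4]{OY}. So (A1) implies both (a) and (b), and (A3) implies (B1). Thus in \cite[Theorem~2.1]{OY} one may delete (A2), weaken (A1) to a growth bound, and weaken (A3) to the necessary condition (B1).
\end{remark}

\subsection{Applications}
By case (b), \eqref{eq:SP} holds for partitions into parts from \emph{any} set with greatest common divisor $1$ whose counting function grows faster than $(\log x)^2$, however irregular the set may be. In Section~\ref{sec:examples} we treat weights left outside the scope of \cite{OY}, among them ordered factorizations, for which an asymptotic formula is listed as unknown in \cite[\S6.12]{OY}. We also show that the formulas proved in \cite[\S6]{OY} under the Riemann hypothesis hold unconditionally.

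\subsection{Plan of the proof}
Sufficiency is proved in Sections~\ref{sec:gf} and~\ref{sec:contrib}. The main step is the estimate $\int_{-\pi}^{\pi}|P(\rho+it)/P(\rho)|^{1/2}\,dt\ll1/B$. To obtain it we telescope $\Psi$ along points at which the variance drops by a factor $4$. Each increment lets us pass from integrals over short intervals to integrals over longer ones, at the cost of a factor $1+O(e^{-cN})$, and (B3) keeps the product of these factors bounded. After that it is enough that $P(\rho+it)/P(\rho)$ be small on the minor arcs, with no rate.

The other results are proved in Section~\ref{sec:proofs}. For necessity we insert \eqref{eq:SP} into $\sum_nw_\rho(n)=1$. If (B2) fails, an extremal choice of $\rho$ makes the sum larger than $1$.

\subsection{Comparison with previous works}
In \cite{DT,BBBF,OY} the arcs around rational points are bounded by their length times a supremum. This is the origin of the threshold $\alpha/2$ in (A3), and our integral estimate avoids that loss.

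For sets of parts obeying growth and regularity conditions, Richmond \cite{Ri76} already needed no arithmetic hypothesis beyond (B1), and the same is true of \cite{DT}. A class of real weights is treated in \cite{Ri75}. Case (a) of Corollary~\ref{cor:growth} overlaps with these works. Yakubovich \cite{Ya} proved a local limit theorem for regularly varying $F$ of positive index. He assumes that a positive proportion of the weight avoids each approximate progression and, for index at most $2$, a power-saving asymptotic for $F$. Granovsky \cite[Theorem~2]{Gr} states, for a class of multiplicative models, a criterion that requires $\sum_{m\le x,\,q\nmid m}f(m)\gg\log x$ for all $q\ge2$. No such growth is needed for the products \eqref{eq:P}. Maci\'a \cite{Ma} relates the vanishing of all normalized cumulants to the central limit theorem, which does not by itself give \eqref{eq:SP}. We have not found Theorem~\ref{thm:main} or the threshold $(\log x)^2$ in the literature.

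Three of our tools are borrowed. Subadditivity inequalities such as \eqref{eq:subadd} are familiar from the work of Hal\'asz \cite{Ha} on concentration functions. The expression that appears in \eqref{eq:daniels} is the second-order saddle-point correction of Daniels \cite{Da}. Lagrange inversion was used for the exponent, in the case of simple real poles, in \cite{BBBF,BFH}.

\subsection{Notation}
We write $F(\infty):=\sum_mf(m)$. The symbols $O$, $\ll$ and $\asymp$ have their usual meaning, with constants that may depend on $f$ unless they are called absolute. When the argument of $\kappa_\ell$, $B$, $L$, $N$, $Y$ or $R$ is omitted, it is $\rho$.

\section{The explicit formula and further results}

\subsection{The dominant saddle point}
Suppose that
\begin{equation}\label{eq:F}
F(x)\sim c\,x^\alpha(\log x)^{k-1},\qquad c>0,\ \alpha>0,\ k\in\mathbb R.
\end{equation}
Let $Q_0(s)$ be any finite real linear combination of real powers of $s$ with leading term $c\,\Gamma(\alpha+1)\zeta(\alpha+1)s^{k-1}$, and put $\Psi_\alpha(\tau):=\tau^{-\alpha}Q_0(\log\tau^{-1})$. A \emph{remainder} is a function $\Delta$, holomorphic in some sector $\{0<|\tau|<\vartheta,\ |\arg\tau|<\vartheta\}$ with $0<\vartheta<1$ and real on the positive axis, such that
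\[
\Psi(\tau)=\Psi_\alpha(\tau)+\Delta(\tau)+o(1)\qquad\text{as }\tau\to0\text{ in the sector}.
\]
One may always take $\Delta=\Psi-\Psi_\alpha$. For large real $y$, let $\rho_\alpha(y)$ be the smallest positive solution of $-\Psi_\alpha'(\rho)=y$. With $\rho_\alpha=\rho_\alpha(n)$, define
\[
M(n):=\frac{\exp\{n\rho_\alpha+\Psi_\alpha(\rho_\alpha)+\Delta(\rho_\alpha)\}}{\sqrt{2\pi\Psi_\alpha''(\rho_\alpha)}},\qquad
T_m(n):=\frac1{m!}\frac{d^{m-2}}{dy^{m-2}}\Big[\Delta'(\rho_\alpha(y))^m\rho_\alpha'(y)\Big]_{y=n}.
\]

\begin{theorem}\label{thm:explicit}
Assume (B1) and \eqref{eq:F}, and let $\Delta$ be a remainder.
\begin{enumerate}
\item[(i)] The series $\sum_{m\ge2}T_m(n)$ converges absolutely for large $n$, and
\[
p_f(n)\sim M(n)\exp\Big\{\sum_{m\ge2}T_m(n)\Big\}.
\]
\item[(ii)] We have $p_f(n)\sim M(n)$ if and only if $\Delta'(\rho_\alpha)^2=o(\Psi_\alpha''(\rho_\alpha))$.
\end{enumerate}
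\end{theorem}

Under (A1) and (A2), take $\Psi_\alpha(\rho)$ to be the residue of $\Gamma(z)\zeta(z+1)D(z)\rho^{-z}$ at $z=\alpha$. Take $\Delta(\rho)$ to be the sum of its other residues in $\Re(z)>-\varepsilon$, summed over $|\Im(z)|<t_j$ with $j\to\infty$. Then $\rho_\alpha$ is a power of $n$ if $k=1$, and is given by a Lambert or generalized Lambert function if $k\ge2$. The three formulas of \cite[Theorem~1.1]{OY} are the relation $p_f(n)\sim M(n)$ written out in these terms. They are proved there under (A3) and $\sigma_0<\alpha/2$.

\begin{corollary}\label{cor:lambert}
Assume (A1) and (A2), and choose $\Psi_\alpha$ and $\Delta$ as above. Then \eqref{eq:F} holds and $\Delta$ is a remainder. If $\sigma_0\le\alpha/2$, then $p_f(n)\sim M(n)$ if and only if $\gcd\Lambda=1$.
\end{corollary}

\subsection{Precision of the growth condition}
The lower bound in Corollary~\ref{cor:growth}(b) cannot be weakened, even for sets.

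\begin{proposition}\label{prop:sharp}
For every $A>0$ there is a set $\Lambda\subset\mathbb N$, with $1\in\Lambda$ and $|\Lambda\cap[1,x]|\ge A(\log x)^2$ for all large $x$, whose indicator function does not satisfy \eqref{eq:SP}.
\end{proposition}

\section{Analysis of the generating function}\label{sec:gf}

Expanding the logarithms in \eqref{eq:P} gives
\[
\Psi(\tau)=\sum_{j\ge1}a_je^{-j\tau},\qquad \kappa_\ell(\rho)=\sum_{j\ge1}a_jj^\ell e^{-j\rho},\qquad a_j:=\frac1j\sum_{m\mid j}mf(m)\ge0.
\]
In particular $|\Psi^{(\ell)}(\rho+it)|\le\kappa_\ell(\rho)$. Each $\kappa_\ell$ decreases strictly from $\infty$ to $0$, so $\rho_n$ is well defined and tends to $0$.

\subsection{The cumulants}
Differentiating factor by factor, we get
\[
\kappa_2=\sum_mv_m,\qquad\kappa_3=\sum_mv_m\,m\coth\frac{m\rho}2,\qquad v_m:=\frac{f(m)m^2}{4\sinh^2(m\rho/2)}.
\]
Here $f(m)m^2e^{-m\rho}\le v_m\le f(m)/\rho^2$ for all $m$. Moreover $v_m\ge f(m)/(2\rho^2)$ if $m\rho\le1$, and $v_m\le3f(m)m^2e^{-m\rho}$ if $m\rho\ge1$.

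\begin{lemma}\label{lem:cumulants}
The functions $L$ and $Y$ are non-increasing, and
\begin{equation}\label{eq:basic}
\kappa_2\ge\frac{Y^2}2,\qquad\frac1{2R^2}\le N\le\frac{F(\infty)}4.
\end{equation}
For every $y\ge1/\rho$,
\begin{equation}\label{eq:tail}
\kappa_3\le3y\kappa_2+9\sum_{m>y}f(m)m^3e^{-m\rho}.
\end{equation}
\end{lemma}

\begin{proof}
We have $L'=(\kappa_3^2-\kappa_2\kappa_4)/\kappa_2^2\le0$ by the Cauchy--Schwarz inequality, and the claim for $Y$ is clear. The bounds for $v_m$ give $Y^2/2\le\kappa_2\le F(\infty)/\rho^2$. Also
\[
2/\rho\le m\coth(m\rho/2)\le m+2/\rho.
\]
The left inequality gives $L\ge2/\rho$, and \eqref{eq:basic} follows from $N=\kappa_2/L^2$. The right-hand side is at most $3\max(m,y)$, which gives \eqref{eq:tail}.
\end{proof}

\subsection{Vertical lines}
A \emph{cosine sum} is a function $U(t)=\sum_{j\ge1}u_j(1-\cos jt)$ with $u_j\ge0$ and $\sum u_j<\infty$. Since $|\sin(x+y)|\le|\sin x|+|\sin y|$, every cosine sum satisfies
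\begin{equation}\label{eq:subadd}
U(s\pm t)\le2U(s)+2U(t).
\end{equation}
Define $V_\rho$ by $|P(\rho+it)|=P(\rho)e^{-V_\rho(t)}$. The series for $\Psi$ and the product \eqref{eq:P} give, respectively,
\begin{equation}\label{eq:V}
V_\rho(t)=\sum_ja_je^{-j\rho}(1-\cos jt)=\frac12\sum_mf(m)\log\Big(1+\frac{\sin^2(mt/2)}{\sinh^2(m\rho/2)}\Big).
\end{equation}
So $V_\rho$ is a cosine sum, and so is $V_\rho-V_r$ for $r\ge\rho$.

\begin{lemma}\label{lem:V}
We have $V_\rho(t)\le\kappa_2t^2/2$ for all real $t$, and
\[
V_\rho(t)\ge\frac{\kappa_2t^2}3\quad(|t|\le1/L),\qquad V_\rho(t)\ge\frac{Y^2t^2}5\quad(|t|\le\rho).
\]
\end{lemma}

\begin{proof}
The first two bounds follow from $x^2/2-|x|^3/6\le1-\cos x\le x^2/2$. For the third, keep the terms $m\le1/\rho$ in the last sum of \eqref{eq:V}. In these terms $|\sin(mt/2)|\ge0.95\,m|t|/2$ and $\sinh(m\rho/2)\le1.05\,m\rho/2$, so the logarithm is at least $\log(1+0.8\,t^2/\rho^2)\ge0.4\,t^2/\rho^2$.
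\end{proof}

\section{Analysis of contributions}\label{sec:contrib}

In this section we assume (B1)--(B3) and prove Theorem~\ref{thm:main}(ii). By (B2) and \eqref{eq:basic}, $F(\infty)=\infty$.

\subsection{Passing between scales}
For a bounded continuous function $G\ge0$ on $\mathbb R$ and $\ell>0$, put
\[
\|G\|_\ell:=\sup_{x\in\mathbb R}\int_x^{x+\ell}G(t)\,dt.
\]
This is non-decreasing in $\ell$. For $z>0$ put $\theta(z):=2\sum_{h\ge1}e^{-z(2h-1)^2/16}$.

\begin{lemma}\label{lem:scale}
Let $U$ be a cosine sum with $U(t)\ge At^2$ for $|t|\le\ell$, where $A>0$. Then $\|e^{-U}\|_\ell\le2\sqrt{\pi/A}$, and for every $\lambda>0$,
\[
\|e^{-U}G\|_\ell\le\big(1+\theta(A\lambda^2)\big)\|G\|_\lambda.
\]
\end{lemma}

\begin{proof}
Let $I$ be a closed interval of length $\ell$, and let $t_0$ minimize $U$ on $I$. By \eqref{eq:subadd},
\[
A(t-t_0)^2\le U(t-t_0)\le4U(t),\qquad t\in I.
\]
This gives the first bound. For the second, cover $I$ by the intervals of length $\lambda$ centred at $t_0+h\lambda$, $h\in\mathbb Z$. For $h=0$ use $e^{-U}\le1$. On the part of $I$ in the interval with index $h\ne0$, we have $U\ge A\lambda^2(2|h|-1)^2/16$. Now sum over $h$.
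\end{proof}

The passage from the scale $\rho$ to the whole circle uses only finitely many parts.

\begin{lemma}\label{lem:top}
For small $\rho$, uniformly in $G$, we have $\int_{-\pi}^\pi e^{-V_\rho/6}G\,dt\ll\|G\|_\rho$.
\end{lemma}

\begin{proof}
Fix $m_0$ with $F(m_0)\ge12$, and let $\rho\le1/m_0$. Let $d(t)$ be the distance from $t$ to the finite set $Z:=\{2\pi b/m:m\le m_0,\ b\in\mathbb Z,\ |b|\le m\}$. For $m\le m_0$ and $|t|\le\pi$ we have $|\sin(mt/2)|\ge m\,d(t)/\pi$ and $\sinh(m\rho/2)\le m\rho$. By \eqref{eq:V},
\[
e^{-V_\rho(t)/6}\le\Big(1+\frac{d(t)^2}{\pi^2\rho^2}\Big)^{-1}\le\sum_{z\in Z}\Big(1+\frac{(t-z)^2}{\pi^2\rho^2}\Big)^{-1}.
\]
For each $z$, cut the line at the points of $z+\rho\mathbb Z$. The corresponding term contributes at most $2\|G\|_\rho\sum_{h\ge0}(1+h^2/\pi^2)^{-1}$.
\end{proof}

We come to the main estimate.

\begin{proposition}\label{prop:L1}
For small $\rho$ we have $\int_{-\pi}^\pi e^{-V_\rho(t)/2}\,dt\ll1/B$.
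\end{proposition}

\begin{proof}
Fix $r_*>0$ such that $N\ge1$ and the inequality in (B3) hold on $(0,r_*]$. Let $\rho$ be so small that $Y=Y(\rho)\ge L(r_*)$. Define $\rho=r_0<r_1<\cdots$ by $\kappa_2(r_j)=4^{-j}\kappa_2(\rho)$, so that $r_j\to\infty$, and write $L_j:=L(r_j)$ and $N_j:=N(r_j)$. Let $J\ge0$ be the least index with $L_J\le Y$. Since $L$ is non-increasing, $J$ exists and $r_j<r_*$ for $j<J$.

The functions $U_j:=(V_{r_j}-V_{r_{j+1}})/6$ are cosine sums, and Lemma~\ref{lem:V} gives
\[
U_j(t)\ge\frac16\Big(\frac13-\frac18\Big)\kappa_2(r_j)t^2\ge\frac{\kappa_2(r_j)}{30}t^2,\qquad|t|\le1/L_j.
\]
Put $G_j:=\exp(-U_0-\dots-U_j)$. Since $\kappa_2(r_{j+1})/L_j^2=N_j/4$, Lemma~\ref{lem:scale} yields
\[
\|G_0\|_{1/L_0}\ll1/B,\qquad\|G_{j+1}\|_{1/L_{j+1}}\le\big(1+\theta(N_j/120)\big)\|G_j\|_{1/L_j}.
\]
Apply the same lemma to $U=V_\rho/6$, with $A=Y^2/30$, $\ell=\rho$ and $\lambda=1/Y\le1/L_J$. This gives
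\[
\|e^{-V_\rho/6}G_J\|_\rho\le\big(1+\theta(1/30)\big)\|G_J\|_{1/L_J}.
\]
As $U_0+\dots+U_J\le V_\rho/6$, we have $e^{-V_\rho/2}\le e^{-V_\rho/6}\cdot e^{-V_\rho/6}G_J$. Lemma~\ref{lem:top} now shows that
\[
\int_{-\pi}^\pi e^{-V_\rho/2}\,dt\ll\frac1B\prod_{0\le j<J}\big(1+\theta(N_j/120)\big).
\]
Here $\theta(N_j/120)\ll e^{-N_j/1920}$, because $N_j\ge1$. It remains to prove that $\sum_{j<J}e^{-N_j/1920}\ll1$.

Every $j<J$ lies in one of the sets
\[
S_\nu:=\{j<J:2^\nu Y<L_j\le2^{\nu+1}Y\},\qquad\nu\ge0.
\]
For $j\in S_\nu$ we have $R(r_j)\ge L_j/Y>2^\nu$, since $Y(r_j)\le Y$. So (B3) gives
\[
N_j\ge z_\nu:=2000\log\log(3+2^\nu)\ge600.
\]
If $j^*=\max S_\nu$, we also have $N_j=4^{j^*-j}(L_{j^*}/L_j)^2N_{j^*}\ge4^{j^*-j-1}z_\nu$. Hence
\[
\sum_{j\in S_\nu}e^{-N_j/1920}\le2e^{-z_\nu/1920}+\sum_{h\ge1}e^{-4^hz_\nu/1920}\ll e^{-z_\nu/1920}\ll(\nu+1)^{-25/24},
\]
and the sum over $\nu$ converges.
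\end{proof}

\subsection{The minor arcs}
Condition (B1) enters only here.

\begin{lemma}\label{lem:minor}
Fix $T>0$. For all small $\rho$ we have $V_\rho(t)\ge T^2/3$ whenever $T/B\le|t|\le\pi$.
\end{lemma}

\begin{proof}
Choose $r_T$ with $N\ge T^2$ on $(0,r_T]$, and let $\rho<r_T$. For $|t|\le1/L(\rho)$ the claim follows from Lemma~\ref{lem:V}. If $1/L(\rho)\le|t|\le1/L(r_T)$, there is $r\in[\rho,r_T]$ with $L(r)=1/|t|$, and then
\[
V_\rho(t)\ge V_r(t)\ge\kappa_2(r)t^2/3=N(r)/3\ge T^2/3.
\]
Finally, take a finite set $S\subset\Lambda$ with $\gcd S=1$. The function $\max_{m\in S}|\sin(mt/2)|$ has a positive lower bound on $1/L(r_T)\le|t|\le\pi$. By \eqref{eq:V}, $V_\rho\to\infty$ uniformly on this set as $\rho\to0^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Let $\rho=\rho_n$ and fix $T>0$. By Cauchy's formula,
\[
2\pi w_\rho(n)=\int_{-\pi}^\pi\exp\{\Psi(\rho+it)-\Psi(\rho)+itn\}\,dt.
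\]
For $|t|\le T/B$ the exponent is $-B^2t^2/2+O(\kappa_3|t|^3)$, and $\kappa_3|t|^3\le T^3N^{-1/2}\to0$. On the rest of the range, Lemma~\ref{lem:minor} bounds the integrand by $e^{-T^2/6}e^{-V_\rho(t)/2}$. By Proposition~\ref{prop:L1},
\[
2\pi B\,w_\rho(n)=\int_{-T}^Te^{-u^2/2}\,du+o(1)+O(e^{-T^2/6}),
\]
where the last constant does not depend on $T$. Letting $n\to\infty$ and then $T\to\infty$ gives \eqref{eq:SP}. If $R$ is bounded, (B2) implies (B3), so the stated equivalence follows once part (i) is proved. \qed

\section{Proofs of the remaining results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
Assume \eqref{eq:SP}. Then $p_f(n)>0$ for all large $n$, which gives (B1). Put
\[
E(r,\rho):=\Psi(\rho)-\Psi(r)-(\rho-r)\Psi'(r)=\int_\rho^r(x-\rho)\kappa_2(x)\,dx\ge0.
\]
Since $\Psi'(\rho_n)=-n$, the formula \eqref{eq:SP} says that for all $\rho>0$,
\begin{equation}\label{eq:tilt}
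w_\rho(n)=(1+\eta_n)\frac{e^{-E(\rho_n,\rho)}}{\sqrt{2\pi}\,B(\rho_n)},
\end{equation}
where $\eta_n\to0$ and $\eta_n$ does not depend on $\rho$. For $\Re(u)<\rho B$ define
\[
K_\rho(u):=\Psi(\rho-u/B)-\Psi(\rho)-u\kappa_1/B.
\]
Then $K_\rho(0)=K_\rho'(0)=0$ and $K_\rho''(u)=\Psi''(\rho-u/B)/\kappa_2$.

\begin{lemma}\label{lem:mass}
Assume \eqref{eq:SP}. Suppose that along a sequence $\rho\to0^+$ the functions $K_\rho$ converge to $K$ in $C^2(I)$, where $I$ is a compact interval and $K''>0$ on $I$. Then
\[
\frac1{\sqrt{2\pi}}\int_Ie^{K(u)-uK'(u)}\sqrt{K''(u)}\,du\le1.
\]
\end{lemma}

\begin{proof}
Write $\rho_n=\rho-u_n/B$. Then
\[
K_\rho'(u_n)=\frac{n-\kappa_1}B,\qquad E(\rho_n,\rho)=u_nK_\rho'(u_n)-K_\rho(u_n),\qquad B(\rho_n)=B\sqrt{K_\rho''(u_n)}.
\]
As $\rho\to0^+$ we have $B\to\infty$, and the integers $n$ with $u_n\in I$ tend to infinity uniformly. So \eqref{eq:tilt} gives
\[
1\ge\sum_{u_n\in I}w_\rho(n)=\frac{1+o(1)}{\sqrt{2\pi}}\cdot\frac1B\sum_{u_n\in I}\frac{e^{K_\rho(u_n)-u_nK_\rho'(u_n)}}{\sqrt{K_\rho''(u_n)}}.
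\]
This is a Riemann sum of mesh $1/B$ in the variable $v=K_\rho'(u)$. Pass to the limit and substitute $dv=K''(u)\,du$.
\end{proof}

\emph{Step 1: $F(\infty)=\infty$.} Suppose that $W:=F(\infty)$ is finite. Dominated convergence gives $\rho^2\kappa_2\to W$, so $K_\rho''(u)\to(1-u/\sqrt W)^{-2}$ locally uniformly on $u<\sqrt W$. Thus Lemma~\ref{lem:mass} applies on every compact subinterval of $(-\infty,\sqrt W)$, with
\[
K(u)=-W\log(1-u/\sqrt W)-u\sqrt W.
\]
Substituting $x=(1-u/\sqrt W)^{-1}$, we obtain
\[
\sqrt{2\pi}\ge\sqrt W\,e^W\int_0^\infty x^{W-1}e^{-Wx}\,dx=W^{1/2-W}e^W\Gamma(W).
\]
This contradicts Stirling's inequality $\Gamma(W)>\sqrt{2\pi}\,W^{W-1/2}e^{-W}$, valid for all $W>0$.

\emph{Step 2: the choice of $\rho$.} Put $h(r):=2/B(r)$ and $h(0):=0$. By Step 1 and \eqref{eq:basic}, $h(r)=o(r)$ as $r\to0^+$. Moreover,
\[
h'=\kappa_3\kappa_2^{-3/2}=N^{-1/2},\qquad h''=\tfrac32\kappa_3^2\kappa_2^{-5/2}-\kappa_4\kappa_2^{-3/2}.
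\]
Suppose that (B2) fails, and fix a small $\delta$ with $0<\delta<\limsup_{r\to0^+}h'(r)$. There are arbitrarily small $s$ with $h'(s)>\delta$. For each of them, let $\rho$ minimize $h(r)-\delta r$ on $[0,s]$. The minimum is negative, and it is not attained at $s$. Hence $0<\rho<s$, and
\[
\rho B>2/\delta,\qquad h'(\rho)=\delta,\qquad h''(\rho)\ge0.
\]
The last two relations mean that $K_\rho'''(0)=\delta$ and $0\le K_\rho^{(4)}(0)\le\frac32\delta^2$. By minimality,
\[
h\Big(\rho-\frac1{\delta B}\Big)\ge h(\rho)-\frac1B=\frac{h(\rho)}2.
\]
Therefore $|K_\rho''(u)|\le K_\rho''(1/\delta)\le4$ for complex $|u|\le1/\delta$.

\emph{Step 3: the contradiction.} Let $s\to0^+$. By Montel's theorem, a subsequence of the $K_\rho$ converges locally uniformly in $|u|<1/\delta$ to a function $K$. On $I:=[-\delta^{-1/4},\delta^{-1/4}]$, Cauchy's estimates give
\[
K''(u)=1+\delta u+\tfrac12\mu u^2+O(\delta^3|u|^3),\qquad0\le\mu\le\tfrac32\delta^2.
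\]
All constants in this step are absolute. It follows that
\[
uK'(u)-K(u)=\int_0^uvK''(v)\,dv=\frac{u^2}2+\frac{\delta u^3}3+\frac{\mu u^4}8+O(\delta^3|u|^5).
\]
Since $\delta|u|^3\le1$ on $I$, the integrand in Lemma~\ref{lem:mass} equals $e^{-u^2/2}$ times
\[
1+\delta\Big(\frac u2-\frac{u^3}3\Big)+\mu\Big(\frac{u^2}4-\frac{u^4}8\Big)+\delta^2\Big(-\frac{u^2}8-\frac{u^4}6+\frac{u^6}{18}\Big)+O\big(\delta^3(1+|u|^9)\big).
\]
The Gaussian moments of orders $2,4,6$ are $1,3,15$, and the Gaussian tails outside $I$ contribute $O(\delta^3)$. So Lemma~\ref{lem:mass} gives
\begin{equation}\label{eq:daniels}
1\ge1-\frac\mu8+\frac{5\delta^2}{24}+O(\delta^3)\ge1+\frac{\delta^2}{48}+O(\delta^3).
\end{equation}
This is false if $\delta$ was chosen small enough, and (B2) follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}
We need one more consequence of \eqref{eq:SP}.

\begin{lemma}\label{lem:L2}
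If \eqref{eq:SP} holds, then $\int_{-\pi}^\pi e^{-2V_\rho(t)}\,dt\ll1/B$ for small $\rho$.
\end{lemma}

\begin{proof}
By Parseval's identity the integral is $2\pi\sum_nw_\rho(n)^2\le2\pi\max_nw_\rho(n)$. By part (i), $N\ge1$ on some interval $(0,r_*]$. There we have $(1/B)'\le1/2$, that is, $-(\log B)'\le B/2$. Hence for $\rho<r\le r_*$,
\[
\log\frac{B(\rho)}{B(r)}-E(r,\rho)\le\int_\rho^rB(x)\Big(\frac12-(x-\rho)B(x)\Big)\,dx.
\]
If $x-\rho\ge2/B(\rho)$, then $1/B(x)\le1/B(\rho)+(x-\rho)/2\le x-\rho$, and the integrand is negative. The remaining $x$ contribute at most $1$. Thus
\[
e^{-E(r,\rho)}/B(r)\le e/B(\rho),
\]
and this is trivially true for $r\le\rho$ as well. By \eqref{eq:tilt}, $w_\rho(n)\ll1/B$ for all $n\ge n_0$, where $n_0$ is fixed and $p_f(n_0)>0$. For $n<n_0$ we have $w_\rho(n)\ll w_\rho(n_0)$.
\end{proof}

Let $-1=j_0<j_1<j_2<\cdots$ be integers, to be chosen below. Put $\epsilon_j:=1/s$ for $j_{s-1}<j\le j_s$, and define
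\[
f(2^j):=A_j\exp(\epsilon_j2^j),\qquad A_j:=\tfrac1{80}\log(j+2),\qquad j\ge0,
\]
with $f(m):=0$ if $m$ is not a power of $2$. Since $\epsilon_j\to0$ and $f(1)>0$, this is a weight satisfying (B1).

We first bound $N$ from below. For $0<\rho\le1$, let $l$ be the largest index with $(\rho-\epsilon_l)2^l\le1$. For $j>l$ we have $\rho-\epsilon_j\ge\rho-\epsilon_{l+1}>2^{-l-1}$. In particular $2^{l+1}>1/\rho$, so $l\to\infty$ as $\rho\to0^+$. Now $\kappa_2\ge v_{2^l}\ge A_l4^l/e$, and \eqref{eq:tail} with $y=2^{l+1}$ gives
\[
\kappa_3\ll2^l\kappa_2+\sum_{j>l}A_j8^j\exp(-2^{j-l-1})\ll2^l\kappa_2+A_l8^l\ll2^l\kappa_2.
\]
Hence $L\ll2^l$ and $N\gg A_l$. Since $R\le L$ for small $\rho$, we obtain (B2) and $N\gg\log\log(3+R)$, whatever the $j_s$ are.

Now suppose that $j_0,\dots,j_{s-1}$ have been chosen, and take $\rho=1/s$. The number $C_s:=\sum_{j\le j_{s-1}}v_{2^j}$ is already determined. For $j_{s-1}<j\le j_s$ we have $2^j\ge2^{s-1}\ge1/\rho$, so $v_{2^j}\le3A_j4^j$. At $t=2\pi2^{-j}$ the terms of \eqref{eq:V} with $m\ge2^j$ vanish, and each other term is at most $v_mt^2/2$. Therefore
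\[
V_\rho(2\pi2^{-j})\le2\pi^24^{-j}(C_s+A_j4^j)\le20A_j,\qquad j_s'\le j\le j_s,
\]
where $j_s'>\max(j_{s-1},1)$ can be chosen independently of $j_s$. Choose $j_s$ so large that $\sum_{j_s'\le j\le j_s}(j+2)^{-1}\ge s$.

For these $j$ and $|t-2\pi2^{-j}|\le1/B$, \eqref{eq:subadd} and Lemma~\ref{lem:V} give $V_\rho(t)\le40A_j+1$, and so $e^{-2V_\rho(t)}\ge e^{-2}/(j+2)$. At $\rho=1/s$ we have $l\ge j_s$, hence $B\ge2^{j_s}$ for large $s$. The intervals in question are then disjoint and contained in $[-\pi,\pi]$, so
\[
B\int_{-\pi}^\pi e^{-2V_\rho}\,dt\ge2e^{-2}s.
\]
By Lemma~\ref{lem:L2}, \eqref{eq:SP} fails. \qed

\subsection{Proof of Corollary~\ref{cor:growth}}
By Theorem~\ref{thm:main} and the bound $N\ge1/(2R^2)$, it suffices to show that $R\to0$. We use \eqref{eq:tail}.

In case (a), take $y=1/\rho$. A dyadic decomposition bounds the sum in \eqref{eq:tail} by $O(\rho^{-3}F(1/\rho))$, which is $O(y\kappa_2)$ by \eqref{eq:basic}. In case (b), take $y=(2A+8)\rho^{-1}\log\rho^{-1}$. For $m>y$ we have $e^{-m\rho}\le\rho^{A+4}e^{-m\rho/2}$, so the sum is $O(1)$. In case (c), take $y=(2A/\rho)^{1/(1-\beta)}$. For $m>y$ we have $m\rho\ge2Am^\beta$, so the sum is again $O(1)$.

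In each case $L\ll y$. Hence $R\ll\rho y/\sqrt{F(1/\rho)}$, which tends to $0$ by hypothesis. \qed

\subsection{Proof of Theorem~\ref{thm:explicit}}
We have $\Psi(\rho)=\int_0^\infty F(u/\rho)(e^u-1)^{-1}\,du$. By \eqref{eq:F}, the quotient $F(u/\rho)/F(1/\rho)$ tends to $u^\alpha$ and is $O(u^{\alpha/2}+u^{2\alpha})$. Dominated convergence gives $\Psi(\rho)\sim\Psi_\alpha(\rho)$. Since $|\Psi(\tau)|\le\Psi(\Re\tau)$, Vitali's theorem gives the first of the limits
\begin{equation}\label{eq:vitali}
\frac{\Psi(\rho z)}{\Psi_\alpha(\rho)}\to z^{-\alpha},\qquad\frac{\Psi_\alpha(\rho z)}{\Psi_\alpha(\rho)}\to z^{-\alpha},\qquad\frac{\Delta(\rho z)}{\Psi_\alpha(\rho)}\to0\qquad(\rho\to0^+).
\end{equation}
The second is immediate, and the third follows from the other two. They hold, with all derivatives in $z$, uniformly on a neighbourhood of a disc $|z-1|\le\delta$. We take $\delta$ so small that $z=1$ is the only solution of $z^{-\alpha-1}=1$ in this disc.

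Put $g(x):=n+\Psi_\alpha'(x)$, and let $\mathcal C$ be the circle $|x-\rho_\alpha|=\delta\rho_\alpha$. Differentiating \eqref{eq:vitali}, we find that $n\rho_\alpha\sim\alpha\Psi_\alpha(\rho_\alpha)$ and
\[
\frac{g(\rho_\alpha z)}n\to1-z^{-\alpha-1},\qquad\frac{n+\Psi'(\rho_\alpha z)}n\to1-z^{-\alpha-1},\qquad\frac{\Delta'(\rho_\alpha z)}n\to0.
\]
In particular $\rho_n\sim\rho_\alpha$, and $|\Delta'/g|\le1/3$ on $\mathcal C$ for large $n$. By Rouch\'e's theorem, for $|t|\le2$ the function $g+t\Delta'$ has exactly one zero $x_t$ inside $\mathcal C$. This zero is simple, hence holomorphic in $t$, and $x_0=\rho_\alpha$. The zero $x_1$ is real by symmetry, and $x_1\sim\rho_\alpha$.

Let $\Phi(x):=nx+\Psi_\alpha(x)+\Delta(x)$. On the real diameter of $\mathcal C$, the functions $\Phi(x)$ and $nx+\Psi(x)$ are convex by \eqref{eq:vitali}, and they differ by $o(1)$. Their minima are attained at $x_1$ and $\rho_n$, so $n\rho_n+\Psi(\rho_n)=\Phi(x_1)+o(1)$. Also $\Psi''(\rho_n)\sim\Psi_\alpha''(\rho_\alpha)$. Corollary~\ref{cor:growth}(a) therefore gives
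\begin{equation}\label{eq:gap}
p_f(n)\sim M(n)\exp\{\Phi(x_1)-\Phi(\rho_\alpha)\}.
\end{equation}

(i) The derivative of $nx_t+\Psi_\alpha(x_t)+t\Delta(x_t)$ with respect to $t$ is $\Delta(x_t)$. Thus
\[
\Phi(x_1)-\Phi(\rho_\alpha)=\int_0^1\big(\Delta(x_t)-\Delta(x_0)\big)\,dt.
\]
By the residue theorem and an integration by parts,
\[
\Delta(x_t)-\Delta(x_0)=\frac1{2\pi i}\oint_{\mathcal C}\Delta\;d\log\Big(1+\frac{t\Delta'}g\Big)=\sum_{j\ge1}\frac{t^j}j\cdot\frac1{2\pi i}\oint_{\mathcal C}\frac{\Delta'(x)^{j+1}}{(-g(x))^j}\,dx,
\]
and the series converges geometrically for $|t|\le2$. The last integrand has no pole inside $\mathcal C$ other than $\rho_\alpha$. In the local coordinate $y=-\Psi_\alpha'(x)$ we have $-g=y-n$ and $x=\rho_\alpha(y)$, so the residue is $(j+1)!\,T_{j+1}(n)/(j-1)!$. The series is thus $\sum_{j\ge1}(j+1)T_{j+1}(n)t^j$. Integrating over $[0,1]$ and using \eqref{eq:gap} proves (i).

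(ii) We have $\Phi'(x_1)=0$ and $\Phi'(\rho_\alpha)=\Delta'(\rho_\alpha)$, and $\Phi''\sim\Psi_\alpha''(\rho_\alpha)$ uniformly between $x_1$ and $\rho_\alpha$. Taylor's formula at $x_1$ gives
\[
\Phi(\rho_\alpha)-\Phi(x_1)=(1+o(1))\frac{\Delta'(\rho_\alpha)^2}{2\Psi_\alpha''(\rho_\alpha)},
\]
and (ii) follows from \eqref{eq:gap}. \qed

\subsection{Proof of Corollary~\ref{cor:lambert}}
Remark~\ref{rem:delange} gives \eqref{eq:F}, with a constant $c$ that matches the leading coefficient of the residue at $\alpha$. For $\sigma\in\{-\varepsilon,\sigma_0\}$ put
\begin{equation}\label{eq:mellin}
I_\sigma(\tau):=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\Gamma(z)\zeta(z+1)D(z)\tau^{-z}\,dz.
\end{equation}
By (A2) and Stirling's formula, $I_\sigma$ is holomorphic and $O(|\tau|^{-\sigma})$ in a narrow sector around the positive axis. For $\sigma>\alpha$ the same integral equals $\Psi(\tau)$. Moving the line to the left, as in \cite[Lemma~5.1]{OY}, uses only (A1) and (A2), and gives on the positive axis
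\[
\Psi=\Psi_\alpha+I_{\sigma_0}=\Psi_\alpha+\Delta+I_{-\varepsilon}.
\]
Hence $\Delta=I_{\sigma_0}-I_{-\varepsilon}$ extends to the sector and is a remainder. The function $\rho^{1+\sigma_0}I_{\sigma_0}'(\rho)$ is the Fourier transform of an integrable function, evaluated at $\log\rho$. By the Riemann--Lebesgue lemma and the bound $I_{-\varepsilon}'(\rho)\ll\rho^{\varepsilon-1}$, we get $\Delta'(\rho)=o(\rho^{-1-\sigma_0})$. Since $\Psi_\alpha''(\rho)\gg\rho^{-\alpha-2}$, Theorem~\ref{thm:explicit}(ii) applies when $\sigma_0\le\alpha/2$ and $\gcd\Lambda=1$. If $\gcd\Lambda>1$, then $p_f(n)=0$ for infinitely many $n$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
Take a set $\Lambda_0\ni1$ whose counting function is asymptotic to $2A(\log x)^2$. Let $\Lambda$ be the union of $\Lambda_0$ and the blocks of integers in $(X_s^2,X_s^2+X_s]$, and put $r_s:=X_s^{-2}\log X_s$. We choose the integers $X_s\ge3$ inductively, so large that $\log X_s\ge X_1+\dots+X_{s-1}$ and that block $s$ contributes at most $2^{-s}$ to $\kappa_2(r_j)$ for each $j<s$.

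Let $\rho=r_s$. On block $s$ we have $e^{-m\rho}\sim1/X_s$, so this block contributes $\asymp X_s^4$ to $\kappa_2$ and $\asymp X_s^6$ to $\kappa_3$. The set $\Lambda_0$ and the earlier blocks contribute $O(\rho^{-2}(\log\rho^{-1})^2)=O(X_s^4)$ to $\kappa_2$, and the later blocks contribute at most $1$. Hence $N(r_s)\ll1$, and \eqref{eq:SP} fails by Theorem~\ref{thm:main}(i). \qed

\section{Examples and applications}\label{sec:examples}

\subsection{Formulas without the Riemann hypothesis}
For the weights $\mu(m)^2$, $2^{\omega(m)}$, $d(m^2)$, $d(m)^2$, $\varphi(m)$ and the unitary divisor sum $\sigma^*(m)$, the relation $p_f(n)\sim M(n)$ is obtained in \cite[\S6]{OY} under the Riemann hypothesis. The Dirichlet series are
\[
\frac{\zeta(s)^b}{\zeta(2s)}\quad(b=1,2,3,4),\qquad\frac{\zeta(s-1)}{\zeta(s)},\qquad\frac{\zeta(s)\zeta(s-1)}{\zeta(2s-1)},
\]
with $\alpha=1$, $2$ and $2$, respectively. In each case, on the line $\Re(s)=\alpha/2$ the denominator is a value of $\zeta$ on the line $\Re(s)=1$. We have $1/\zeta(1+it)\ll\log^7(|t|+2)$ by \cite[\S3.6]{Ti}, and the last series has no pole at $s=1$. The bounds on $\Re(s)=-\varepsilon$ and on horizontal segments hold unconditionally by \cite[Lemma~6.1]{OY}. So (A2) holds with $\sigma_0=\alpha/2$, and Corollary~\ref{cor:lambert} makes all six formulas unconditional. For instance, the number of partitions of $n$ into squarefree parts is asymptotic to
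\[
\frac1{4\pi^{3/2}n^{1/4}}\exp\Big\{2\sqrt n+\sum_\varrho\Res_{z=\varrho/2}\frac{\Gamma(z)\zeta(z+1)\zeta(z)}{\zeta(2z)}\,n^{z/2}\Big\},
\]
where $\varrho$ runs over the distinct non-trivial zeros of $\zeta$, grouped by the heights $t_j$.

\subsection{Ordered factorizations}
Let $f(m)$ be the number of ordered factorizations of $m$ into factors greater than $1$, with $f(1)=1$. Then $D(s)=1/(2-\zeta(s))$. Its poles come arbitrarily close to the line $\Re(s)=\alpha$, where $\alpha=1.7286\ldots$ solves $\zeta(\alpha)=2$, so (A1) fails \cite[\S6.12]{OY}. But $F(x)\sim-x^\alpha/(\alpha\zeta'(\alpha))$ by Kalm\'ar's theorem \cite{Ka}. So Theorem~\ref{thm:explicit} applies with
\[
\Psi_\alpha(\rho)=\frac b\alpha\rho^{-\alpha},\qquad b:=-\frac{\Gamma(\alpha+1)\zeta(\alpha+1)}{\zeta'(\alpha)},\qquad\rho_\alpha(y)=\Big(\frac by\Big)^{1/(1+\alpha)},
\]
and it gives
\[
p_f(n)\sim\sqrt{\frac{\rho_\alpha}{2\pi(1+\alpha)n}}\,\exp\Big\{\Big(1+\frac1\alpha\Big)n\rho_\alpha+\Delta(\rho_\alpha)+\sum_{m\ge2}T_m(n)\Big\}.
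\]
Here one may take
\[
\Delta(\rho)=\frac25\log\rho^{-1}-\frac2{25}\log2\pi+\lim_{j\to\infty}\sum_{\substack{\zeta(\beta)=2,\ \beta\ne\alpha\\ \Re(\beta)>-\varepsilon,\ |\Im(\beta)|<t_j}}\Res_{z=\beta}\frac{\Gamma(z)\zeta(z+1)}{2-\zeta(z)}\rho^{-z},
\]
with $\varepsilon$ and $t_j$ chosen as follows.

By the functional equation, $|\zeta(s)|\to\infty$ as $|\Im(s)|\to\infty$, uniformly in $-\frac12\le\Re(s)\le-\frac14$. So $D$ is bounded on the line $\Re(s)=-\varepsilon$ for some $\varepsilon\in[\frac14,\frac12]$. For large $j$ we have $|2-\zeta(3+ij)|\ge\frac12$, and $|2-\zeta(s)|\le j^{O(1)}$ for $|s-3-ij|\le20$. By Jensen's formula, $2-\zeta$ has $O(\log j)$ zeros $\beta$ with $|\beta-3-ij|\le10$. Summing over these, Landau's lemma \cite[\S3.9, Lemma~$\alpha$]{Ti} gives
\[
-\frac{D'}{D}(s)=\sum_\beta\frac1{s-\beta}+O(\log j),\qquad|s-3-ij|\le5.
\]
Choose $t_j\in[j,j+1]$ at distance $\gg1/\log j$ from all $\Im(\beta)$. Integration from $3+it_j$ gives $|D(s)|\le\exp(O(\log^2j))$ on $[-\varepsilon,3]\pm it_j$. We may therefore move the line in \eqref{eq:mellin} from $3$ to $-\varepsilon$. This gives $\Psi=\Psi_\alpha+\Delta+I_{-\varepsilon}$, so $\Delta$ is a remainder.

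\subsection{Weights of polynomial growth}
By Corollary~\ref{cor:growth}(b), \eqref{eq:SP} holds whenever $f(1)>0$ and $F(x)$ lies between two positive powers of $x$ for large $x$. This covers the following weights, for which (A1) either fails or is left open in \cite[\S7]{OY}:
\begin{itemize}
\item $1+\cos(t_0\log m)$, for which $F(x)\asymp x$;
\item $d(m)^j$ and $d(m^j)$, the number of subrings of index $m$ in $\mathbb Z^r$ for any $r\ge2$, and the number of subgroups of index $m$ in an infinite finitely generated nilpotent group, for all of which $1\le f(m)\le m^{O(1)}$;
\item the number of $m$-dimensional irreducible representations of a non-trivial compact connected semisimple Lie group, by Weyl's dimension formula.
\end{itemize}

\section{Some further remarks}

\subsection{}
Theorem~\ref{thm:main} leaves undecided only the weights that satisfy (B1) and (B2) but not (B3). Part (iii) shows that \eqref{eq:SP} can fail for them. We have not tried to optimize the constant $2000$.

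\subsection{}
Our results give asymptotic equivalence without an error term. The complete expansions of \cite{DT,BBBF} need stronger hypotheses and are not implied by them.

\begin{thebibliography}{99}

\bibitem{BBBF} W. Bridges, B. Brindle, K. Bringmann and J. Franke, \emph{Asymptotic expansions for partitions generated by infinite products}, Math. Ann. 390 (2024); arXiv:2303.11864.

\bibitem{BFH} K. Bringmann, J. Franke and B. Heim, \emph{Asymptotics of commuting $\ell$-tuples in symmetric groups and log-concavity}, Res. Number Theory 10 (2024).

\bibitem{Da} H. E. Daniels, \emph{Saddlepoint approximations in statistics}, Ann. Math. Statist. 25 (1954), 631--650.

\bibitem{DT} G. Debruyne and G. Tenenbaum, \emph{The saddle-point method for general partition functions}, Indag. Math. 31 (2020), 728--738; arXiv:2004.05227.

\bibitem{De} H. Delange, \emph{G\'en\'eralisation du th\'eor\`eme de Ikehara}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 213--242.

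\bibitem{Gr} B. L. Granovsky, \emph{Asymptotic enumeration by Khintchine--Meinardus method: necessary and sufficient conditions for sub exponential growth}, arXiv:1606.08016.

\bibitem{GSE} B. L. Granovsky, D. Stark and M. Erlihson, \emph{Meinardus' theorem on weighted partitions: extensions and a probabilistic proof}, Adv. in Appl. Math. 41 (2008), 307--328.

\bibitem{Ha} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{HR} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) 17 (1918), 75--115.

\bibitem{Ka} L. Kalm\'ar, \emph{\"Uber die mittlere Anzahl der Produktdarstellungen der Zahlen}, Acta Litt. Sci. Szeged 5 (1931), 95--107.

\bibitem{Ma} V. J. Maci\'a, \emph{Some Gaussianity criteria for Khinchin families}, arXiv:2501.04375.

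\bibitem{Me} G. Meinardus, \emph{Asymptotische Aussagen \"uber Partitionen}, Math. Z. 59 (1954), 388--398.

\bibitem{OY} A. Onggarbay and D. Yeliussizov, \emph{Asymptotics for generalized integer partitions}, arXiv:2611.24595.

\bibitem{Ri75} L. B. Richmond, \emph{A general asymptotic result for partitions}, Canad. J. Math. 27 (1975), 1083--1091.

\bibitem{Ri76} L. B. Richmond, \emph{Asymptotic relations for partitions}, Trans. Amer. Math. Soc. 219 (1976), 379--385.

\bibitem{RS} K. F. Roth and G. Szekeres, \emph{Some asymptotic formulae in the theory of partitions}, Quart. J. Math. Oxford (2) 5 (1954), 241--259.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Ya} Yu. Yakubovich, \emph{Ergodicity of multiplicative statistics}, J. Combin. Theory Ser. A 119 (2012), 1250--1279; arXiv:0901.4655.

\end{thebibliography}

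\end{document}
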